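# HOW LONG A FRONT REMEMBERS: EXACT THRESHOLDS FOR DEFECT FORMATION IN AN INHOMOGENEOUS QUENCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the velocity at which a moving quench begins to produce kinks in the one-dimensional $\phi^4$ model with inertia, arbitrary damping and weak noise. We treat both a shock and a linear front. Below the threshold we prove that no kink appears for an exponentially long time. Above it we obtain the density of kinks at formation, with its prefactor. For a continuous symmetry the suppression is much weaker: the vacuum selected by a slow front diffuses, at a rate that we find exactly.

---

Regions that break a symmetry without communicating choose their vacua independently, and topological defects record the mismatch [1]. In a uniform quench the defect density is set by the healing length $\hat\xi$ and the relaxation time $\hat\tau$ at freeze-out [2]. If the transition instead sweeps through the sample as a front, the ordered part can hand its choice to the rest. Kibble and Volovik argued that this lowers the density by a factor $v/\hat v$ once the front velocity $v$ drops below $\hat v=\hat\xi/\hat\tau$ [3].

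Dziarmaga, Laguna and Zurek (DLZ) [4] found a far stronger suppression in the model

$$\phi_{tt}+\eta\phi_t-\phi_{xx}+\tfrac12\big(|\phi|^2-\epsilon(x-vt)\big)\phi=s\,\xi,\qquad s^2=2\eta\theta. \tag{1}$$

Here $\xi$ is standard space-time white noise and $\theta$ is the temperature. The parameter $\epsilon$ rises from $-\epsilon_0$ to $\epsilon_0$, either in a *shock* or in a *linear front* with $\partial_t\epsilon=1/\tau_Q$. Their respective thresholds were

$$\Big(1+\frac{4\eta^2}{9\epsilon_0}\Big)^{-1/2},\qquad \Big[1+\Big(\frac{2\eta^3\tau_Q}{p_t^3}\Big)^{1/2}\Big]^{-1/2},\quad p_t\approx6.5. \tag{2}$$

The first is the speed of one explicit half-kink. The second comes from a numerically detected instability. Neither contains $\theta$, although the simulated cut-offs move with it.

For overdamped dynamics, Kopnin and Thuneberg [5] traced the threshold to the growth of fluctuations in a supercooled layer behind the temperature front; see also [6]. Goh, Kaper, Scheel and Vo constructed the noiseless overdamped fronts on a ramp, and Goh, Kaper and Scheel proved them spectrally stable at every speed on an unbounded linear ramp [7]. The quantum Ising chain was solved in [8], and the subject is reviewed in [9]. We know of no earlier proof of a threshold for (1) with noise, inertia and nonlinearity all retained.

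Here we give one. With $\Lambda=\ln(1/\theta)\to\infty$ and $\tau_Q/\Lambda$ fixed, the two thresholds are

$$\boxed{\,v_c=\Big(1+\frac{\eta^2}{2\epsilon_0}\Big)^{-1/2},\qquad v_t=\min\Big\{v_c,\ \Big[1+\Big(\frac{\eta^3\tau_Q}{6\Lambda}\Big)^{1/2}\Big]^{-1/2}\Big\}.} \tag{3}$$

Thus the first value in (2) is too large, and the constant in the second must be replaced by $p_t=(12\Lambda)^{1/3}$. We then let $\phi$ have $N\ge2$ components and find exactly how fast a sub-threshold front forgets its vacuum.

Several ideas are borrowed. The velocity $v_c$ is the familiar linear spreading speed [10]. The physical picture is that of [5] and of noise-sustained convective structures [11]. Weighted energies for damped wave fronts come from [12], and Gaussian zero counting in uniform quenches from [13].

**SHOCK WAVE.** Fix $0<v<1$ and boost to the rest frame of the front, keeping the letters $t,x$. White noise is Lorentz invariant, so

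$$P\phi+\tfrac12\big(|\phi|^2-\epsilon(x)\big)\phi=s\xi,\qquad P=\partial_t^2+b\,\partial_t-\partial_x^2-c\,\partial_x, \tag{4}$$

with $\gamma=(1-v^2)^{-1/2}$, $b=\eta\gamma$ and $c=bv$. The profile is nonincreasing, equals $\epsilon_0$ for $x<-L$ and equals $-\epsilon_0$ for $x>L$. The shock has $L=0$. The condition $v<v_c$ reads $c^2<2\epsilon_0$.

Initial data are posed at $t=0$ in this frame. In a time $t$, a length $\gamma vt$ of the sample passes any fixed $x$. Throughout, $C$ and $\nu$ denote large and small positive constants independent of $\theta$.

Where $\epsilon<c^2/2$, define

$$k=\sqrt{\frac{c^2}4-\frac\epsilon2},\quad \kappa=\frac c2-k,\quad I(x)=\int_x^0\kappa\,dx',\quad \Sigma(x)=\int_x^0\frac{\eta^2+2\epsilon}{2k^3}\,dx'. \tag{5}$$

Noise will turn out to be amplified by $e^{I(x)}$ on its way to $x<0$.

**Theorem 1.** *Let $N=1$, and let $\theta\to0$ for the shock.*

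*(a) If $v<v_c$, there is a positive half-kink $h(x)$. Start from it at rest. For every $\Delta>0$ there is $S>0$ such that, with probability at least $1-e^{-S/\theta}$, we have $|\phi-h|\le\Delta$ for all $t,|x|\le e^{S/\theta}$. The same holds for a linear front with any fixed $\tau_Q$.*

*(b) If $v>v_c$, start from any data with $|\phi|,|\phi_t|,|\phi_x|\le C\min(1,e^{-cx/2})$. Fix $0<\beta<1$, and define $x_0$ by $2I(x_0)=\beta\Lambda$. For $\Lambda^2\le t\le1/\theta$, the field at $x_0$ has typical size $\theta^{(1-\beta)/2+o(1)}$, and for each fixed $\tau>0$*

$$\mathbb P\Big[\phi(t,x_0)\,\phi\big(t+\tau\sqrt{\Sigma(x_0)},x_0\big)<0\Big]\to\frac1\pi\arccos e^{-\tau^2/2}. \tag{6}$$

Letting $\tau\to0$ in (6) gives $1/(\pi\gamma v\sqrt\Sigma)$ sign changes per unit length of sample. We call its value as $\beta\to1$ the *density at formation*. For the shock it is

$$n=\frac{2}{\pi\gamma v}\sqrt{\frac{\kappa k^3}{(\eta^2+2\epsilon_0)\Lambda}},\qquad k=\frac\gamma2\sqrt{(\eta^2+2\epsilon_0)(v^2-v_c^2)}. \tag{7}$$

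It vanishes as $(v-v_c)^{3/4}$, the same power as in the quantum chain [8].

*The half-kink.* For $v<v_c$ we solve

$$h''+ch'+\tfrac12(\epsilon-h^2)h=0 \tag{8}$$

by the standard barrier method. With $k_+=(c^2/4+\epsilon_0/2)^{1/2}$, a supersolution is $\sqrt{\epsilon_0}\min\big(1,e^{-(c/2+k_+)(x-L)}\big)$. On an interval where $\epsilon/2>c^2/4+q^2$, one arch of $a\,e^{-c(x-x')/2}\sin q(x-x')$ is a subsolution for small $a$. Hence a positive solution exists.

Raising $a$ from zero and using the maximum principle bounds $h$ from below wherever such arches fit. For constant $\epsilon$, the only solution on the line bounded away from $0$ and $\infty$ is $\sqrt\epsilon$. Thus $h\to\sqrt{\epsilon_0}$ at $-\infty$, and the approach is exponential because this equilibrium is a saddle.

Let $\|w\|^2=\int e^{cx}|w|^2dx$. The operator

$$\mathcal L_\perp=-\partial_x^2-c\,\partial_x+\tfrac12(h^2-\epsilon)$$

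is self-adjoint in this norm, and its essential spectrum starts at $c^2/4$. The positive function $h$ is therefore its isolated ground state, with eigenvalue zero. Consequently $\mathcal L_\parallel=\mathcal L_\perp+h^2$ is strictly positive. The zero mode invoked in [4] would be a zero mode of $\mathcal L_\parallel$, so it exists for no $\tau_Q$.

*The noise.* Signals travel no faster than 1. To study $t,|x|\le T$ we may therefore switch off the noise in $|x|>2T$.

For a constant $m>0$, the retarded Green function of $P+m$ is

$$\tfrac12e^{-(bt+cx)/2}\,I_0\Big(\sqrt{(\eta^2/4-m)(t^2-x^2)}\Big)\,\mathbf 1_{|x|<t},$$

with $I_0$ the modified Bessel function. It is bounded by $Ce^{-\nu t}\mathbf 1_{|x|<t}$.

Let $z_0$ solve $(P+\epsilon_0/2)z_0=s\xi$ with zero data. Its variance is at most $C\theta$, and its mean square increments are at most $C\theta$ times the distance. The Dudley and Borell inequalities [14], applied on unit squares, give

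$$\mathbb P\big[\sup_{t\le T,\,x}|z_0|>\delta/2\big]\le CT^2e^{-\delta^2/C\theta}. \tag{9}$$

Off this event, and for small $\delta$, a contraction argument solves $Pz+\frac12(|z|^2+\epsilon_0)z=s\xi$ with zero data, $|z|\le\delta$ and $|z-z_0|\le C\delta^3$. The remainder $u=\phi-z$ has locally finite energy and obeys

$$Pu+\tfrac12(|u|^2-\epsilon)u=f,\qquad |f-F_0|\le C(\delta|u|^2+\delta^2|u|), \tag{10}$$

where $F_0=\frac12(\epsilon+\epsilon_0)z$ vanishes for $x>L$. We now consider the two regimes.

*1) Slow front.* We allow any $N$ and any fixed profile. For a unit vector $\mathbf n$, put

$$w=u-h\mathbf n,\qquad X_{\mathbf n}=\|w\|+\|w_x\|+\|w_t\|,\qquad X=\min_{\mathbf n}X_{\mathbf n}.$$

This norm barely sees the far wake, so we control the wake separately.

The field $g=u/h$ obeys $Pg+\nabla_gV=(f+2h'g_x)/h$, with $V=h^2(|g|^2-1)^2/8$. Set

$$D=g_t-vg_x,\qquad e=\tfrac12(|g_t|^2+|g_x|^2)-v\,g_t\!\cdot\!g_x+V.$$

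Multiplying the equation for $g$ by $D$ gives

$$\partial_te-\partial_x\big[ve+D\cdot(g_x-vg_t)\big]=-b|D|^2+D\cdot\frac{f+2h'g_x}{h}-2v\frac{h'}hV.$$

Let $Y^2=\int\Omega e\,dx$, where the smooth weight $\Omega\ge0$ equals $e^{\sigma(x+\ell_0)}$ for $x<-\ell_0-1$ and vanishes for $x>-\ell_0$.

**Lemma 1.** *Let $v<v_c$, and let $\phi$ start from $h\mathbf n$ at rest. If $|z|\le\delta$ up to time $T$ and $\delta$ is small, then $X+Y\le C\delta$ up to time $T$. For $N=1$, also $\sup|\phi-h\mathbf n|\le C\delta$. The constants do not depend on $T$.*

*Proof.* In the wake $|f|^2\le C\delta^2(1+e)$. After integration by parts and Young's inequality, the integrand of $dY^2/dt$ on $x<-\ell_0-1$ is at most

$$\Omega\big[(-\sigma v+C\sigma^2+C\delta^2+C|h'/h|)\,e+C\delta^2\big].$$

Choose $\sigma<c/3$ small, and then $\ell_0$ large. The remaining unit interval contributes at most $C(X^2+\delta^2)$ while $X\le1$. Hence

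$$\frac{d}{dt}Y^2\le-\nu Y^2+C(X^2+\delta^2). \tag{11}$$

Integrating $g_x$ in the wake, and using Sobolev's inequality elsewhere, we get

$$|w|\le C(X_{\mathbf n}+Y)\,e^{\sigma|x|/2}\ \ (x<0),\qquad |w|\le CX_{\mathbf n}e^{-cx/2}\ \ (x>0). \tag{12}$$

For fixed $\mathbf n$, the equation for $w$ is

$$w_{tt}+bw_t+\mathcal L_{\mathbf n}w=F_0-h^2\big(\tfrac12+\mathbf n\mathbf n^{\sf T}\big)z+R. \tag{13}$$

Here $\mathcal L_{\mathbf n}$ acts as $\mathcal L_\parallel$ along $\mathbf n$ and as $\mathcal L_\perp$ across it, and

$$|R|\le C\big(h|w|^2+h|z|^2+|w|^3+|w||z|^2\big).$$

The terms linear in $z$ have norm at most $C\delta$. By (12), $\|R\|\le C(X_{\mathbf n}+Y+\delta)^2$ while the bracket is at most 1.

Take $\mathbf n$ optimal at time $t_0$. Write $X_0,Y_0$ for the values at that time, and put $A=X_0+Y_0+\delta$. Decompose $w=h\,a(t)+\tilde w$, with $a\perp\mathbf n$ and $\tilde w$ orthogonal to $\ker\mathcal L_{\mathbf n}$. By the spectral theorem, $\tilde w$ is a superposition of damped oscillators with a uniform decay rate. The velocity $\dot a$ decays at rate $b$.

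Consider an interval of fixed length $\tau_0$. For small $A$, continuity together with (11) and (13) keeps $X_{\mathbf n}+Y\le C(\tau_0)A$, with $C(\tau_0)$ polynomial in $\tau_0$. Replacing $\mathbf n$ by $(\mathbf n+a)/|\mathbf n+a|$ removes $ha$ at a cost $O(|a|^2)$. Therefore

$$X(t)\le C_1e^{-\nu(t-t_0)}X_0+C_1\delta+C(\tau_0)A^2,$$
$$Y(t_0+\tau_0)\le e^{-\nu\tau_0}Y_0+C_2(X_0+\delta)+C(\tau_0)A^2,$$

where $C_1,C_2$ do not depend on $\tau_0$. For large $\tau_0$, the quantity $\Phi=X+Y/(4C_2)$ then satisfies

$$\Phi(t_0+\tau_0)\le\tfrac12\Phi(t_0)+C\delta+C\big(\Phi(t_0)+\delta\big)^2.$$

Since $\Phi(0)=0$, iteration gives $X+Y\le C\delta$.

For $N=1$, continuity prevents $\mathbf n=\pm1$ from changing. Rewrite (13) as

$$(P+\epsilon_0)w=\big[\epsilon_0-\tfrac12(3h^2-\epsilon)\big]w+F_0-\tfrac32h^2z+R.$$

The square bracket decays exponentially at $-\infty$. For small $\sigma$, (12) thus bounds the first term by $C\delta$ everywhere. The integrable Green function gives $\sup|w|\le C(\delta+\sup|w|^2)$ while $\sup|w|\le1$. By continuity, $\sup|w|\le C\delta$. ∎

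Theorem 1(a) follows from (9) and Lemma 1, on taking $\delta$ a small constant and $T=e^{S/\theta}$ with $S$ small.

*2) Fast front.* The main task is to show that the saturated field farther back cannot impose its sign on the supercooled layer. The sign of the cubic term guarantees this.

**Lemma 2.** *Let $W=\exp\int_0^x\mu$, where $\nu\le\mu\le c/2$ and $m:=\mu(c-\mu)-\epsilon/2\ge\nu$. Assume that $\mu$ is constant, or that $\mu$ and $\epsilon$ have slopes $O(1/L)$ with $L$ large. If $Py+\frac12(|y|^2-\epsilon)y=f$, there is a functional*

$$\mathcal F\asymp\int W^2\big(|y_t|^2+|y_x|^2+|y|^2+|y|^4\big)\quad\text{with}\quad \dot{\mathcal F}\le-\nu\mathcal F+C\int W^2|f|^2 .$$

*The constants do not depend on $L$. The same holds for the linear equation, with $|y|^4$ omitted.*

*Proof.* Put $\Psi=Wy$, $\bar v=(c-2\mu)/b$, $D=\Psi_t-\bar v\Psi_x$ and $V_4=|\Psi|^4/(8W^2)$. Then

$$\Psi_{tt}+bD-\Psi_{xx}+(m+\mu')\Psi+\nabla_\Psi V_4=Wf.$$

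Define

$$\mathcal F=\int\Big[\tfrac12\big(|\Psi_t|^2+|\Psi_x|^2\big)-\bar v\,\Psi_t\!\cdot\!\Psi_x+\mu\,\Psi\!\cdot\!\Psi_t+\tfrac12(m+\mu b)|\Psi|^2+V_4\Big].$$

Multiplying the equation by $D+\mu\Psi$ gives

$$\begin{aligned}\dot{\mathcal F}={}&-\int\Big[b|D|^2+\mu\big(|\Psi_x|^2-|\Psi_t|^2\big)+\mu m|\Psi|^2+(4-2\bar v)\mu V_4\Big]\\&-\tfrac12\int\bar v\,|\Psi|^2\,dm+\int Wf\cdot(D+\mu\Psi).\end{aligned}$$

Variation of $\mu$ adds only $O(\mathcal F/L)$. The measure $dm$ is nonnegative for constant $\mu$, and is $O(dx/L)$ otherwise.

The quadratic forms in $\mathcal F$ and in the dissipation are both positive definite when $0<\mu<b(1-\bar v^2)$. This condition holds uniformly, because $\mu=b(v-\bar v)/2$ and $0\le\bar v<v<1$. Young's inequality completes the proof. ∎

To prove Theorem 1(b), take $\delta=\theta^{1/2}\Lambda$ and $T=2/\theta$, so that the probability in (9) vanishes. Let $\zeta$ solve

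$$P\zeta-\tfrac12\epsilon\zeta=\tfrac12(\epsilon+\epsilon_0)z_0$$

with zero data. Then $Z=z_0+\zeta$ is the Gaussian solution of the linearized equation (4).

Let $\kappa$ denote its value behind the shock. Fix $1<j<3$ with $j\kappa<c/2$, and then put $\mu=\kappa+\alpha$ with $\alpha>0$ small. Lemma 2 applies with both weights $W$ and $W^j$. It bounds the $L^2$ norms of $W\zeta$ and $W\zeta_x$, and the supremum of $W|\zeta|$, by $\delta_1=C\delta$.

Define $x_1$ by $W(x_1)=\delta_1/d$, with $d$ a small constant. Let $\chi$ rise smoothly from 0 to 1 on $[x_1-1,x_1]$, and set $U=z+\chi\zeta$, so that $|U|\le Cd$. The difference $y=\phi-U$ satisfies the equation of Lemma 2 with $f=f_1+f_2$, where

$$f_1=\tfrac12(\epsilon+\epsilon_0)(z-\chi z_0)-[P,\chi]\zeta-\tfrac12\big(|U|^2U-|z|^2z\big),\qquad |f_2|\le Cd\,(|y|+|y|^2).$$

Use the weight $W^j$. For small $d$, the term $f_2$ is absorbed by $\nu\mathcal F$. The three terms of $f_1$ have weighted norms at most

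$$C\big(\delta^3+\delta W(x_1)^j\big),\qquad C\delta_1W(x_1)^{j-1},\qquad C\big(\delta_1^3W(x_1)^{j-3}+\delta^3\big),$$

and each is $O(\delta_1^j)$. Hence

$$|y(t,x_0)|\le C\big(\delta_1/W(x_0)\big)^j+\theta^{-C}e^{-\nu t}. \tag{14}$$

Now $\delta_1/W(x_0)=\theta^{(1-\beta)/2-O(\alpha)}$ and $j>1$. For small $\alpha$ and $t\ge\Lambda^2$, the error $\phi-Z$ at $x_0$ is therefore smaller than $\theta^{(1-\beta)/2}$ by a power of $\theta$.

It remains to compute the covariance of $Z$. By Lemma 2, at these times $Z(t,x_0)$ differs from the stationary solution by less than any power of $\theta$ in mean square. The latter has spectral density

$$s^2\int e^{c(x'-x_0)}|G_\omega(x_0,x')|^2dx',$$

where $G_\omega$ is the Green function of $-\partial_x^2+k_\omega^2$ and $k_\omega^2=k^2+i\omega b-\omega^2$.

Squaring shows that $\operatorname{Re}k_\omega$ moves monotonically from $k$ to $b/2$ as $|\omega|$ grows. It thus increases where $\epsilon>0$, and exceeds $c/2$ where $\epsilon<0$. Since $b^2-4k^2=\eta^2+2\epsilon$,

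$$\operatorname{Re}k_\omega=k+\omega^2\,\frac{\eta^2+2\epsilon}{8k^3}+O(\omega^4). \tag{15}$$

Write $k_1$ and $k_2$ for $k_\omega$ behind and ahead of the shock. For $x<0$,

$$G_\omega=\frac{e^{k_1x-k_2x'}}{k_1+k_2}\ \ (x'>0),\qquad G_\omega=\frac1{2k_1}\Big[e^{-k_1|x-x'|}+\frac{k_1-k_2}{k_1+k_2}e^{k_1(x+x')}\Big]\ \ (x'<0).$$

Frequencies outside a neighbourhood of zero contribute an exponentially smaller total, and the factor $|k_\omega|^{-2}$ makes their tail integrable. Near $\omega=0$, sources at $x'=O(1)$ dominate. The spectral density there is a continuous positive function of $\omega$ times

$$s^2\exp\Big[2\int_{x_0}^0\Big(\frac c2-\operatorname{Re}k_\omega\Big)dx\Big]=s^2\exp\Big[2I-\tfrac12\Sigma\,\omega^2+O(\Lambda\omega^4)\Big]. \tag{16}$$

By Laplace's method, the variance is $\theta^{1-\beta+o(1)}$ and the correlation at lag $\tau\sqrt\Sigma$ tends to $e^{-\tau^2/2}$. Two centred Gaussian variables with correlation $r$ have opposite signs with probability $\pi^{-1}\arccos r$. This proves (6).

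**LINEAR FRONT.** Now $\epsilon=-\epsilon_0x/L$ for $|x|\le L$, where $L=\gamma\epsilon_0v\tau_Q$. Amplification is convective only while $\epsilon<c^2/2$. For $v\le v_c$ this region ends at $x_*=-c^2L/(2\epsilon_0)$, and the total gain in noise power is $e^J$, with

$$J=2I(x_*)=\frac L{\epsilon_0}\int_0^{c^2/2}\Big(c-\sqrt{c^2-2\epsilon}\Big)d\epsilon=\frac{\eta^3v^4\gamma^4\tau_Q}{6}. \tag{17}$$

This equals $p^3/12$, where $p$ is the parameter of [4]. By (3), $v<v_t$ means that $v<v_c$ and $J<\Lambda$.

**Theorem 2.** *Let $N=1$, and let $\theta\to0$ with $\tau_Q/\Lambda>0$ fixed.*

*(a) If $v<v_t$, start from the half-kink at rest. There is $S>0$ such that, with probability at least $1-\exp(-\theta^{-S})$, we have $|\phi-h|\le\theta^S$ for all $t,|x|\le\exp(\theta^{-S})$.*

*(b) If $v>v_t$, the conclusions of Theorem 1(b) hold.*

*Proof of (a).* Fix a small $\alpha>0$ and put $x_\alpha=x_*+\alpha L$. In this proof, constants in exponents are independent of $\alpha$, and $L$ is large depending on $\alpha$. Normalize the weight in $\|\cdot\|$ as $e^{c(x-x_*)}$.

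We first show that the constants in Lemma 1 are at most $e^{C\alpha L}$. Let $\rho=e^{c(x-x_*)}h^2$ and $q=-\rho'/(2\rho)$. Equation (8) becomes

$$q'=q^2-Q,\qquad Q=\frac{c^2}4+\frac{h^2-\epsilon}2.$$

Three facts follow.

- Everywhere $|q|\le C$, since a larger solution would blow up in one direction.
- For $x\ge x_\alpha$ we have $Q\ge\alpha\epsilon_0/2$, and hence $q\ge(\alpha\epsilon_0/2)^{1/2}$. Otherwise $q$ would turn negative and stay so, contradicting $\rho\to0$.
- For $x\le x_*-\alpha L$, the sine arches bound $h$ from below. Every limit of translates as $L\to\infty$ is therefore a constant $\sqrt\epsilon$. Thus $h'/h\to0$ uniformly there, and $\rho'/\rho\ge c/2$.

Hardy's inequality holds on the two outer half-lines, and $\rho$ varies by at most $e^{C\alpha L}$ between them. Consequently

$$\int\rho\,|g-g(x_*)|^2\le e^{C\alpha L}\int\rho\,|g'|^2.$$

The quadratic forms of $\mathcal L_\perp$ and $\mathcal L_\parallel$ at $hg$ are $\int\rho|g'|^2$ and $\int\rho(|g'|^2+h^2|g|^2)$. Since $h\ge e^{-C\alpha L}$ near $x_*$, both spectral gaps are at least $e^{-C\alpha L}$.

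The wake estimate (11) works with $\sigma=\alpha$ and the cut placed at $x_*-\alpha L$. The bounds (12) hold with $x-x_*$ in place of $x$, and their growth across the whole ramp is at most $e^{\alpha L}$. The rest of the proof of Lemma 1 depends polynomially on these constants, on $\|h\|^{\pm1}$ and on the inverse gaps. This proves the claim.

Next we absorb the amplified noise into $z$. Take $\delta=\theta^{1/2-\alpha}$. Let $z+\tilde u$ solve (4), with zero data, for the truncated profile $\tilde\epsilon=\min(\epsilon,\epsilon(x_\alpha))$. Apply Lemma 2 to (10) with

$$\mu=\max(\tilde\kappa,0)+\alpha, \tag{18}$$

where $\tilde\kappa$ is $\kappa$ computed from $\tilde\epsilon$. Since $\int_{x<L}W^2\le Ce^{2\alpha L}$, the $H^1$ norm of $\tilde u$ on unit intervals in $x\ge x_\alpha$ is at most

$$\delta'=C\delta\,e^{J/2+2\alpha L}.$$

Let $\chi$ rise from 0 to 1 on $[x_\alpha,x_\alpha+1]$, and replace $z$ by $z+\chi\tilde u$. The new field is $O(\delta')$ and solves (4) exactly for $x>x_\alpha+1$. So (10) and (13) hold with $\delta'$ in place of $\delta$ and with a new $F_0$ supported in $x\le x_\alpha+1$. This $F_0$ is $O(\delta')$, pointwise for $x<x_\alpha$ and in $L^2$ on the last unit interval. That is all the proof of Lemma 1 needs. Hence

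$$\sup|\phi-h|\le\theta^{1/2-\alpha}e^{J/2+C\alpha L}.$$

The ratios $J/\Lambda<1$ and $L/\Lambda$ are fixed, so this is a positive power of $\theta$ for small $\alpha$. The probability bound follows from (9) with $S<\alpha$.

*Proof of (b).* There is now a point $x_s$ with $2I(x_s)=\Lambda$, at which $c^2/2-\epsilon$ is positive and independent of $\theta$. Put $\tilde\epsilon=\min(\epsilon,\epsilon(x_s))$ and define $\zeta$ with this profile. Choose $1<j<3$ with $j\sup\tilde\kappa<c/2$, and use the weight (18).

The derivation of (14) carries over with $\delta_1=C\delta e^{\alpha L}$. The terms $\delta^3$ acquire a factor $e^{j\alpha L}$ and remain $O(\delta_1^j)$. We have $W(x_s)=\theta^{1/2}e^{\alpha x_s}\ll\delta_1$, so $\tilde\epsilon=\epsilon$ on the support of $\chi$.

There is one new forcing term, $\frac12(\epsilon-\tilde\epsilon)y$, supported in $x<x_s$. Its squared weighted norm is at most

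$$d\int W^{2j}|y|^4+C\,W(x_s)^{2j}.$$

The first part is absorbed by $\nu\mathcal F$, and the second is $O(\delta_1^{2j})$. Thus (14) holds.

The truncated profile has no turning point, its slope is $O(1/L)$, and $\operatorname{Re}k_\omega\ge\nu$. The Liouville–Green error bound [15] therefore gives, uniformly in $\omega,x,x'$,

$$G_\omega(x,x')=\frac{1+O(1/L)}{2\sqrt{k_\omega(x)k_\omega(x')}}\,\exp\Big(-\int_{\min(x,x')}^{\max(x,x')}k_\omega\Big).$$

The exponent of the spectral density is largest at $x'=0$, $\omega=0$, with widths $L^{1/2}$ and $L^{-1/2}$. On these scales the cross term $\omega^2x'$ vanishes. Laplace's method again gives the Gaussian spectrum (16), and hence (6). ∎

The density at formation is $n=1/\big(\pi\gamma v\sqrt{\Sigma(x_s)}\big)$. When $x_s$ lies on the ramp, write $k_s=k(x_s)$. Then

$$\Sigma(x_s)=2\gamma v\tau_Q\Big[b^2\Big(\frac1{k_s}-\frac2c\Big)-2c+4k_s\Big].$$

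If $v_t<v_c$, then $k_s^2\propto v-v_t$ near the threshold. The density therefore starts as $(v-v_t)^{1/4}$, more abruptly than for the shock.

**CONTINUOUS SYMMETRY.** For $N\ge2$ no barrier protects the direction chosen by the front. Weak noise then gives diffusion, as it does for the position of a kink [16].

**Theorem 3.** *Let $N\ge2$ and $v<v_c$. Take a shock, or a linear front with fixed $\tau_Q$, and start from $h\mathbf n(0)$ at rest. As $\theta\to0$, for each fixed $x$, the process $\phi(t'/\theta,x)/h(x)$ converges in law, uniformly on bounded intervals of $t'$, to Brownian motion on the unit sphere. Its generator is $K/(\eta\gamma^2)$ times the spherical Laplacian, where*

$$K=\frac{\int e^{2cx}h^2\,dx}{\big(\int e^{cx}h^2\,dx\big)^2}. \tag{19}$$

*Proof.* Let $\psi=e^{cx}h/\|h\|^2$ be the adjoint zero mode. It decays exponentially in both directions, and $\int\psi h=1$, $\int\psi^2=K$. The vector $\mathbf m=\int\psi\phi\,dx$ obeys exactly

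$$\ddot{\mathbf m}+b\,\dot{\mathbf m}=-\tfrac12\int\psi\,(|\phi|^2-h^2)\phi\,dx+s\int\psi\xi\,dx. \tag{20}$$

Take $\delta=\theta^{1/2}\Lambda$ and $T=O(1/\theta)$. We work on the event that $|z_0|\le\delta/2$ and that the Ornstein–Uhlenbeck part of $\dot{\mathbf m}$ stays below $\delta$. Its probability tends to one. Lemma 1 and (20) then give $|\dot{\mathbf m}|\le C\delta$.

Put $\mathbf M=\mathbf m+\dot{\mathbf m}/b$ and $\mathbf n=\mathbf M/|\mathbf M|$. Then $|\mathbf M|=1+O(\delta)$, and $\mathbf n$ changes by $O(\delta)$ per unit time. By (12), the deviation $r=\phi-h\mathbf n$ is $O(\delta)$ for $x>0$ and $O(\delta e^{\sigma|x|/2})$ for $x<0$.

Let $\Pi=1-\mathbf n\mathbf n^{\sf T}$ and $\Gamma=s^2K/b^2=2\theta K/(\eta\gamma^2)$. Itô's formula gives

$$d\mathbf n=\frac{\sqrt\Gamma}{|\mathbf M|}\,\Pi\,d\mathbf B-\frac{(N-1)\Gamma}{2|\mathbf M|^2}\,\mathbf n\,dt+\mathbf b\,dt, \tag{21}$$

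$$\mathbf b=-\frac1b\int\psi h\,(\mathbf n\cdot r)\,\Pi r\,dx+O(\delta^3).$$

Here $\mathbf B$ is a standard Brownian motion, and the noise cut-off changes $\Gamma$ by an exponentially small amount. Without $\mathbf b$, and with $|\mathbf M|=1$, equation (21) is the claimed diffusion. The size of $\mathbf b$ alone does not make it negligible over times $1/\theta$, so we show that it averages out.

Write $\tilde O$ for bounds up to powers of $\Lambda$. Fields are measured in $L^2(\psi h\,dx)$, and random errors by their moments on the event above. Fix $t$, and put $t_0=t-\Lambda^2$, $\mathbf n_0=\mathbf n(t_0)$ and $\Pi_0=\Pi(t_0)$.

On $[t_0,t]$ use (13) with $\mathbf n_0$, for which $R=\tilde O(\theta)$. Let $w_{\rm lin}$ solve it with $R$ dropped, $z$ replaced by $z_0$, and the same data at $t_0$. With $r_{\rm lin}=z_0+w_{\rm lin}$, equations (13) and (20) give at time $t$

$$\phi-h\mathbf n_0=r_{\rm lin}+\tilde O(\theta),\qquad \mathbf n=\mathbf n_0+\mathbf a+\tilde O(\theta),\qquad \mathbf a=\frac sb\,\Pi_0\int_{t_0}^t\!\!\int\psi\xi .$$

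Therefore

$$\mathbf n\cdot r=\mathbf n_0\cdot r_{\rm lin}+\tilde O(\theta),\qquad \Pi r=\Pi_0r_{\rm lin}-h\mathbf a+\tilde O(\theta).$$

The leading term of $\Pi r$ depends only on the history up to $t_0$ and on the later *transverse* noise. The longitudinal modes all decay. So, up to an error smaller than any power of $\theta$, $\mathbf n_0\cdot r_{\rm lin}$ is the linear response to the later *longitudinal* noise. Given the history, that response is centred and independent of the transverse noise.

Thus $\mathbf b=\mathbf q+\tilde O(\theta^{3/2})$, where $\mathbf q(t)$ is adapted, has zero mean given the history up to $t-\Lambda^2$, and satisfies $\mathbb E|\mathbf q|^2=\tilde O(\theta^2)$. We set $\mathbf q=0$ if $t_0<0$ or if the event has failed by $t_0$. Values of $\mathbf q$ more than $\Lambda^2$ apart are uncorrelated, so for $t\le T$

$$\int_0^t\mathbf b\,dt'=\tilde O(\theta^{1/2}).$$

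Since $|\mathbf b|\le C\theta\Lambda^2$, a union bound over a grid of $\Lambda^3$ times shows that this integral tends to zero uniformly in probability. Gronwall's inequality for (21), in the time $t'=\theta t$, completes the proof. ∎

The ratio (19) has the form of Petermann's excess-noise factor for a non-Hermitian mode [17]. For a complex field, Theorem 3 says that the phase accumulated while a length $\ell\sim1/\theta$ passes the front is Gaussian, with variance $2\theta K\ell/(c\gamma^2)$.

This can be evaluated for a slow linear front. After $\theta\to0$, let $\tau_Q\to\infty$ with $\lambda=cL\simeq\eta\epsilon_0v^2\tau_Q$ fixed. Limits of translates of $h$ solve (8) with $c=0$ and constant $\epsilon$. They vanish for $\epsilon<0$, by convexity, and equal $\sqrt\epsilon$ for $\epsilon>0$, by the sine arches. The supersolution justifies dominated convergence, so

$$\int e^{cx}h^2\simeq\frac{\epsilon_0(1-e^{-\lambda})}{c\lambda},\qquad \int e^{2cx}h^2\simeq\frac{\epsilon_0(1-e^{-2\lambda})}{4c\lambda}.$$

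The winding number $\mathcal W$ deposited over a length $\ell$ therefore has variance

$$\langle\mathcal W^2\rangle=\frac{\theta\ell}{4\pi^2\epsilon_0}\;\frac\lambda2\coth\frac\lambda2. \tag{22}$$

As $\lambda\to0$ this is the equilibrium spin-wave value. For $\lambda\gg1$ and fixed $\tau_Q$, the root mean square winding is proportional to $v$.

**CONCLUDING REMARKS.** The threshold of a linear front is the velocity at which convective gain brings thermal noise to saturation before the half-kink takes over. For $v_t\ll1$, equation (3) reduces to $v_t\simeq(6\Lambda)^{1/4}\hat v$, with $\hat v=(\eta^3\tau_Q)^{-1/4}$. The freeze-out scaling therefore survives, with a definite logarithmic factor.

Below the threshold, kinks are exponentially suppressed, as DLZ expected. Winding instead follows a law linear in $v$, like that of Kibble and Volovik, although the observable and the mechanism differ from theirs. We add two remarks.

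1) For $\eta=\epsilon_0=1$ we obtain $v_c=0.816$, and the shock simulations of [4] show a cut-off near $0.8$. At their lowest temperature, $\theta=10^{-10}$, we obtain $(12\Lambda)^{1/3}\approx6.5$, the value of $p_t$ that matched their linear front. We have not estimated corrections at finite $\Lambda$, so this agreement may be partly accidental.

2) The theorems concern one dimension and weak noise, and they exclude $v$ exactly at threshold. Above threshold we count sign changes at amplitude $\theta^{(1-\beta)/2}$, an arbitrarily small power of $\theta$. We do not follow the final saturation or the later annihilation of kinks. Likewise, (22) counts the winding as it leaves the front and does not include later phase slips in the bulk.

---

[1] T. W. B. Kibble, J. Phys. A **9**, 1387 (1976).

[2] W. H. Zurek, Nature **317**, 505 (1985); Phys. Rep. **276**, 177 (1996).

[3] T. W. B. Kibble and G. E. Volovik, JETP Lett. **65**, 102 (1997).

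[4] J. Dziarmaga, P. Laguna and W. H. Zurek, cond-mat/9810396; Phys. Rev. Lett. **82**, 4749 (1999). Formulas are quoted from the October 1998 preprint.

[5] N. B. Kopnin and E. V. Thuneberg, Phys. Rev. Lett. **83**, 116 (1999).

[6] I. S. Aranson, N. B. Kopnin and V. M. Vinokur, Phys. Rev. Lett. **83**, 2600 (1999).

[7] R. Goh, T. J. Kaper, A. Scheel and T. Vo, arXiv:2212.09131; R. Goh, T. J. Kaper and A. Scheel, arXiv:2401.05672.

[8] J. Dziarmaga and M. M. Rams, arXiv:0904.0115.

[9] A. del Campo, T. W. B. Kibble and W. H. Zurek, arXiv:1302.3648.

[10] W. van Saarloos, Phys. Rep. **386**, 29 (2003).

[11] R. J. Deissler, J. Stat. Phys. **40**, 371 (1985).

[12] Th. Gallay and G. Raugel, Z. Angew. Math. Phys. **48**, 451 (1997); Th. Gallay and R. Joly, Ann. Sci. Éc. Norm. Supér. **42**, 103 (2009).

[13] G. D. Lythe, Phys. Rev. E **53**, R4271 (1996); E. Moro and G. Lythe, cond-mat/9811032.

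[14] R. J. Adler and J. E. Taylor, *Random Fields and Geometry* (Springer, 2007), Chs. 1 and 2.

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974), Ch. 6.

[16] T. Funaki, Probab. Theory Relat. Fields **102**, 221 (1995); S. Brassesco, A. De Masi and E. Presutti, Ann. Inst. H. Poincaré Probab. Statist. **31**, 81 (1995).

[17] K. Petermann, IEEE J. Quantum Electron. **15**, 566 (1979).
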